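# Global solutions and critical decay for an integrable discretization of KdV

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cauchy problem for the two-parameter discrete KdV equation of Boiti, Pempinelli, Prinari and Spire is studied by means of the Weyl functions of Shabat's discrete Schrödinger operator. A unique global solution is obtained under a mean square condition on the alternating sums of the data. The condition allows perturbations in $\ell^r$, $r<4$, of constant, steplike and quasi-periodic backgrounds. Its exponent is sharp, since arbitrarily small perturbations decaying as $|n|^{-1/4}$ can blow up in finite time. Convergence to KdV with a second order error is also proved.

## 1 Introduction

This paper asks for which initial data an integrable lattice version of the KdV equation has a solution at all times.

Spectral methods for such lattices go back to Manakov [1] and to Kac and van Moerbeke [2]. Boiti, Pempinelli, Prinari and Spire [3] started from Shabat's spectral problem

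$$\psi_{n+2}=g_n\psi_{n+1}+\lambda\psi_n \tag{1.1}$$

and derived the equation

$$(g_ng_{n-1})_t=p\left(\frac{g_{n-1}}{g_{n+1}}-\frac{g_n}{g_{n-2}}\right)+q(g_n-g_{n-1})g_ng_{n-1}. \tag{1.2}$$

They treated its Cauchy problem by inverse scattering under the condition

$$\sum_n(1+|n|)\,|g_n-2|<\infty \tag{1.3}$$

and showed that for $p=2q$ its formal continuous limit is KdV. The spectral problem and its hierarchy were studied further in [4–6]. Pritula and Vekslerchik [7] placed (1.2) in the Volterra hierarchy extended by negative flows; see also [8].

For $q=0$ the equation reduces to the Volterra lattice, and lattices of that kind can be solved for very general data [9–11]. We assume throughout that $p,q$ are real and $q\ne0$. The linearized frequency $2q\tan(\vartheta/2)-\frac p2\sin\vartheta$ then has a pole, and waves with $|\vartheta-\pi|\sim1/L$ cross about $L^2$ sites in unit time. As we show in section 2, the moment (1.3) in general does not stay bounded on any time interval. We know of no earlier existence theorem that covers this situation.

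By a *solution* we mean a sequence of positive continuous functions $g_n(t)$ whose products $g_ng_{n-1}$ are $C^1$ and satisfy (1.2). It is *regular* if $\sup_n|\log g_n(t)|$ is bounded on compact time intervals. Put

$$\Sigma_n(L)=\sum_{j=0}^{L-1}(-1)^jg_{n+j}.$$

We call the data *admissible* if $0<g_-\le g_n\le g_+$ and, for some $C_0$ and some $\delta\in(0,1]$,

$$\sum_{n=m}^{m+L^2-1}|\Sigma_n(L)|^2\le C_0L^{3-\delta}\qquad(m\in\mathbb Z,\ L\ge1). \tag{1.4}$$

Our main results are the following.

**(A)** *Two regular solutions with the same initial data coincide. If $p=0$ and $\sum_{n>0}g_n(0)=\sum_{n<0}g_n(0)=\infty$, this holds for all solutions, with no condition at $n=\pm\infty$.*

**(B)** *Admissible data have a regular solution for all $t\in\mathbb R$. The map $t\mapsto\log g(t)\in\ell^\infty$ is locally Hölder continuous with exponent $\delta/3$. For fixed $g_\pm,C_0,\delta$, pointwise convergence of the data implies locally uniform convergence of each $g_n(t)$.*

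**(C)** *Let $0<|q|t_0\le1/100$ and $\varepsilon>0$. There is a regular solution on $[0,t_0)$ with*

$$|g_n(0)-2|\le\varepsilon(1+|n|)^{-1/4}$$

*such that one of the $g_n(t)$ tends to $+\infty$ as $t\to t_0$.*

Condition (1.4) is stable under addition of sequences. It holds with $\delta=1$ when the alternating sums are bounded. This includes sequences of bounded variation, periodic sequences of odd period, and smooth quasi-periodic sequences with Diophantine frequencies. For a sequence $u\in\ell^r$, $2\le r<4$, the left side of (1.4) is at most

$$L^2\sum_{j=m}^{m+2L^2-1}u_j^2\le CL^{4-4/r},$$

so (1.4) holds with $\delta=4/r-1$. The same computation shows that the data in (C) satisfy (1.4) with $\delta=0$.

Thus *all positive data with $g_n-2=O(|n|^{-\gamma})$ have global regular solutions if and only if $\gamma>1/4$*, whereas (1.3) requires $\gamma>2$. In the scale $\ell^r$ global existence holds for $r<4$ and fails for $r>4$. We do not decide the case $r=4$.

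The proof of (B) rests on a conservation law with positive density that compares the Weyl functions at two values of the spectral parameter. The use of coercive microscopic conservation laws comes from Killip and Vişan [12] and, for lattices, from [13]. The focusing mechanism in (C) is related to the dispersive blow-up of Bona and Saut [14].

In the last section we justify the continuous limit of [3] for smooth waves. For the Toda and FPU lattices, KdV limits are known at lower regularity [15].

## 2 Differential-difference equation

With $v_n=1/(g_ng_{n-1})$ and $w_n=\log(g_ng_{n-1})$, equation (1.2) reads

$$w_n'=p(v_{n+1}-v_{n-1})+q(g_n-g_{n-1}). \tag{2.1}$$

Rescaling $t$ multiplies $p$ and $q$ by a common factor. The reflection $n\to-n$ changes both signs and preserves admissibility. For (A)–(C) it therefore suffices to take $q=1$ and $t\ge0$.

We next remove $p$. Let $V_\sigma$ be the flow

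$$\partial_\sigma\log g_n=v_{n+1}-v_n,\qquad \log g\in\ell^\infty .$$

It induces the Volterra flow $U_\sigma$ given by $\partial_\sigma w_n=v_{n+1}-v_{n-1}$. The Lax representation of the latter conserves the norm of the Jacobi matrix with zero diagonal and off-diagonal entries $v_n^{1/2}$ [2, 9]. Hence $\sup_nv_n$ grows at most by a factor 4, both flows are global, and

$$|\log(V_\sigma g)_n-\log g_n|\le4|\sigma|\sup_jv_j. \tag{2.2}$$

By Gronwall's inequality, $V_\sigma$ is Lipschitz and the derivative $DU_\sigma$ is bounded on bounded subsets of $\ell^\infty$. This holds both in the supremum norm and in the norm $\|y\|_*=\sup_n2^{-|n|}|y_n|$.

The linearized Volterra equation is

$$\partial_\sigma y_n=v_{n-1}y_{n-1}-v_{n+1}y_{n+1}.$$

It is solved by $y_n=v_{n+1}-v_{n-1}$. It is also solved by $y_n=g_n-g_{n-1}$, because $\partial_\sigma g_n=1/g_{n+1}-1/g_{n-1}$ and $v_ny_n=1/g_{n-1}-1/g_n$. This is the commutativity found in [7].

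For a regular solution, $w(t)$ is locally Lipschitz in $\ell^\infty$ and $C^1$ in $\|\cdot\|_*$. We have

$$U_\sigma w(t+h)-U_\sigma w(t)=DU_\sigma\,[w(t+h)-w(t)]+O(h^2),$$

so the chain rule applies componentwise. We conclude that *if $g(t)$ is a regular solution with constants $(p,q)$, then $V_{\alpha t}g(t)$ is a regular solution with constants $(p+\alpha,q)$.*

Let then $p=0$, $q=1$, and define

$$\phi_n(t)=\int_0^tg_n\,dt'-\log\frac{g_n(t)}{g_n(0)}. \tag{2.3}$$

Equation (2.1) is equivalent to

$$\phi_{n+1}(t)=\int_0^tg_n\,dt'+\log\frac{g_n(t)}{g_n(0)}. \tag{2.4}$$

In particular

$$g_n(t)=g_n(0)\,e^{(\phi_{n+1}-\phi_n)/2}. \tag{2.5}$$

When the $g_n$ are $C^1$, the functions $f_n=\phi_n'/2$ obey the dressing chain [16]

$$g_n=f_n+f_{n+1},\qquad g_n'=f_{n+1}^2-f_n^2. \tag{2.6}$$

This chain can be solved from right to left. Given a continuous $f_m(t)$ and positive $g_n(0)$ for $n<m$, we solve successively

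$$(1/g_n)'=1-2f_{n+1}/g_n,\qquad f_n=g_n-f_{n+1}. \tag{2.7}$$

The first equation is linear in $1/g_n$ and preserves positivity for $t\ge0$. The function $F(g)=g-2-2\log(g/2)\ge0$ satisfies $F(g_n)'=(f_{n+1}-1)^2-(f_n-1)^2$. Therefore

$$\sum_{j=n}^{m-1}F(g_j(t))\le\sum_{j=n}^{m-1}F(g_j(0))+\int_0^t(f_m-1)^2dt'. \tag{2.8}$$

We close with the obstruction mentioned in the introduction. For general $p,q$ put

$$\Gamma_n=\log\frac{g_n(t)}{g_n(0)}-p\int_0^t(v_{n+1}-v_n)\,dt'.$$

Then (2.1) becomes

$$\Gamma_n+\Gamma_{n-1}=q\int_0^t(g_n-g_{n-1})\,dt'. \tag{2.9}$$

Suppose that the moment (1.3) is bounded on $[0,T]$. Then $\Gamma_n\to0$ as $|n|\to\infty$. Summing (2.9) with signs $(-1)^n$ shows that the continuous function $\sum_n(-1)^n(g_n(t)-2)$ has zero integral over every $[0,t]$, so it vanishes at $t=0$. Hence even a perturbation of $g=2$ at a single site makes the moment unbounded on every interval $[0,T]$.

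## 3 Spectral transform

### 3.1 Direct problem

Put $\lambda=\kappa^2$ and $R_n=-\kappa\psi_n/\psi_{n+1}$. Then (1.1) becomes

$$R_n=\frac{g_n}{\kappa}+\frac1{R_{n+1}}. \tag{3.1}$$

Let $\kappa>0$, $g_n>0$ and $\sum_{n>0}g_n=\infty$. By the Seidel–Stern theorem [17], the continued fraction generated by (3.1) converges. A finite section with any positive tail lies between two consecutive convergents. So the limit $R_n(\kappa)$ is the only positive solution of (3.1). These Weyl functions will replace the scattering data.

Set $\theta_n=\log R_n$ and $s_n=\theta_n+\theta_{n+1}$. Then $s_n>0$ and

$$e^{s_n}-1=\frac{g_nR_{n+1}}\kappa,\qquad1-e^{-s_n}=\frac{g_n}{\kappa R_n}. \tag{3.2}$$

### 3.2 Bounds for $\theta_n$

Suppose $g_-\le g_n\le g_+$ and $\kappa\ge1$. The fraction $R_n$ increases with $g_n,g_{n+2},\dots$ and decreases with $g_{n+1},g_{n+3},\dots$. Hence it is at most its value $R$ for the sequence $g_+,g_-,g_+,\dots$, which solves $g_-R^2=g_+(1+g_-R/\kappa)$. Since also $R_n\ge1/R_{n+1}$, we get $|\theta_n|\le C$. By (3.2),

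$$s_n=g_ne^{-\theta_n}/\kappa+O(\kappa^{-2}).$$

Let $\chi_n=\arctan\sinh\theta_n$, so that $\sin\chi_n=\tanh\theta_n$. Taylor's formula gives

$$\chi_n+\chi_{n+1}=\frac{s_n}{\cosh\theta_n}+O(\kappa^{-2})=\frac{g_n}\kappa(1-\sin\chi_n)+O(\kappa^{-2}).$$

We write this as

$$(1+k_n/\kappa)\chi_n+\chi_{n+1}=g_n/\kappa+O(\kappa^{-2}),$$

where $k_n=g_n\sin\chi_n/\chi_n\in[2g_-/\pi,g_+]$. Iterating, with $\pi_j=\prod_{i=0}^j(1+k_{n+i}/\kappa)^{-1}$, and summing by parts, we obtain

$$\chi_n=\frac1\kappa\sum_{L\ge1}(\pi_{L-1}-\pi_L)\Sigma_n(L)+O(\kappa^{-1}).$$

Here $0\le\pi_{L-1}-\pi_L\le C\kappa^{-1}e^{-cL/\kappa}$. Since $|\theta_n|\le C|\chi_n|$, the Cauchy–Schwarz inequality yields

$$\theta_n^2\le C\kappa^{-3}\sum_{L\ge1}e^{-cL/\kappa}|\Sigma_n(L)|^2+C\kappa^{-2}. \tag{3.3}$$

The constants depend only on $g_\pm$.

### 3.3 Inverse problem

Following the duality between the discrete and continuous Schrödinger problems pointed out by Shabat [4], we regard $t$ as the space variable of a second spectral problem. For a solution with $p=0$, $q=1$, consider

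$$W_n'=\kappa\left(e^{-\phi_n}W_n^2-e^{\phi_n}\right),\qquad\kappa\in\mathbb C\setminus\{0\}. \tag{3.4}$$

Let $G_n=\exp\int_0^tg_n\,dt'$. If $W_{n+1}$ is a nonvanishing solution of (3.4) with index $n+1$, then

$$W_n=g_n(0)G_n/\kappa+G_n^2/W_{n+1} \tag{3.5}$$

is a solution with index $n$. Indeed, (2.3) and (2.4) give $e^{\phi_n}=G_ng_n(0)/g_n$ and $e^{\phi_{n+1}}=G_ng_n/g_n(0)$, and both sides of (3.4) equal

$$\frac{g_n(0)g_nG_n}{\kappa}+\frac{2g_nG_n^2}{W_{n+1}}+\frac{\kappa g_nG_n^3}{g_n(0)W_{n+1}^2}-\kappa e^{\phi_n}.$$

No derivative of $g_n$ is needed here. For $R_n=e^{-\phi_n}W_n$, relation (3.5) is (3.1) at time $t$.

Equation (3.4) is the Riccati equation, for $iW_n=y_1/y_2$, of the canonical system

$$\begin{pmatrix}0&-1\\1&0\end{pmatrix}y'=-z\mathcal Hy,\qquad z=i\kappa,\qquad\mathcal H=\operatorname{diag}(e^{-\phi_n},e^{\phi_n}). \tag{3.6}$$

We use de Branges' theorem in the following form [18, Theorem 5.1]. Consider canonical systems on $[0,\infty)$ with real $\mathcal H\ge0$ and $\operatorname{tr}\mathcal H=1$. Assign to each the value $y_1(0)/y_2(0)$ of its solution in $L^2_{\mathcal H}$. This assignment is a bijection onto the generalized Herglotz functions of $z$, the constants in $\mathbb R\cup\{\infty\}$ included.

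Assume $\sum_{n>0}g_n(0)=\infty$, and let the solution exist on $[0,T]$. Fix $n$. For $N>n$ and $\kappa>0$, solve (3.4) backward from $W_N(T)=1$. The solution stays positive and finite on $[0,T]$. Define $W_{N-1},\dots,W_n$ by (3.5).

By section 3.1, $W_n(0)\to R_n(0;\kappa)$ as $N\to\infty$, where $R_n(0;\kappa)$ is the Weyl function of the initial data. On the other hand, $W_n(T)$ is a rational function of $\kappa$ mapping the right half-plane into itself. By Montel's theorem, a subsequence of $iW_n(T)$ converges to a generalized Herglotz function of $z$.

Attach the canonical system of this function to (3.6) at $t=T$. The Möbius map from $W_n(T)$ to $W_n(0)$ does not depend on $N$. So the resulting system has Weyl function $iR_n(0;\kappa)$ for $\kappa>0$. This determines its Weyl function in the whole half-plane, and hence its trace-normalized Hamiltonian $\mathcal H_*(\xi)$.

The normalizing variable is $\xi(t)=2\int_0^t\cosh\phi_n\,dt'$. Since $\det\mathcal H=1$ in (3.6), we recover $\xi(t)$ and then $\phi_n$ from

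$$\xi(t)=\min\Big\{\xi:\int_0^\xi\sqrt{\det\mathcal H_*}=t\Big\},\qquad e^{2\phi_n(t)}=\frac{\mathcal H_{*22}}{\mathcal H_{*11}}\big(\xi(t)\big)\quad\text{a.e.} \tag{3.7}$$

Formulas (3.7) and (2.5) express the solution through its initial data. Together with section 2 this proves (A).

### 3.4 Time evolution of the Weyl functions

Consider now a solution of (2.6), and a positive solution of (3.1) for which $e^{\phi_n}R_n$ satisfies (3.4). Then

$$\theta_n'=2\kappa\sinh\theta_n-2f_n. \tag{3.8}$$

Put $Y(\theta)=\cosh\theta-1$, and note that

$$|\theta|\le|\sinh\theta|\le Y(\theta)+\sqrt{2Y(\theta)}. \tag{3.9}$$

Add (3.8) at $n$ and $n+1$ and use $f_n+f_{n+1}=\kappa(e^{\theta_n}-e^{-\theta_{n+1}})$. This gives

$$s_n'=2\kappa\,[Y(\theta_{n+1})-Y(\theta_n)]. \tag{3.10}$$

An imaginary spectral parameter gives a lower bound on the solution. For $\kappa=i\mu$, the functions $P_n=\kappa R_n$ obey

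$$P_n=g_n-\mu^2/P_{n+1},\qquad P_n'=P_n^2-2f_nP_n+\mu^2. \tag{3.11}$$

Suppose that $P_m(t)$ is a positive solution of the second equation and that the first gives $P_n(0)>0$ for all $n<m$. By downward induction all these $P_n$ stay positive for $t\ge0$, because $P_n'=\mu^2>0$ at a zero. Then $g_n>P_n$ and $g_{n-1}>\mu^2/P_n$, so

$$g_ng_{n-1}\ge\mu^2\qquad(n<m). \tag{3.12}$$

We now compare two real parameters, $\kappa$ and $K=A\kappa$, with $A\ge2$. Define

$$\Delta_n=\theta_n(\kappa)-\theta_n(K),\qquad\Psi_n=\log\cosh\frac{\Delta_n}2,\qquad b=\frac{4A}{A-1}\le8,$$

$$D_n=Ks_n(K)-\kappa s_n(\kappa)+b\kappa(\Psi_{n+1}-\Psi_n).$$

By (3.10),

$$D_n'=J_{n+1}-J_n,\qquad J_n=2K^2Y(\theta_n(K))-2\kappa^2Y(\theta_n(\kappa))+b\kappa\Psi_n'. \tag{3.13}$$

The terms containing $\Psi$ are chosen to make $D_n$ nonnegative. To see this, interpolate one step of (3.1) by

$$\rho(\xi)=\frac1{R_{n+1}(\kappa)}+\frac\xi\kappa,\qquad\tilde\rho(\xi)=\frac1{R_{n+1}(K)}+\frac\xi K,\qquad0\le\xi\le g_n.$$

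The ratio $\omega=\rho/\tilde\rho$ moves monotonically toward $A$, from $e^{-\Delta_{n+1}}$ to $e^{\Delta_n}$. Induction on the convergents, which starts from the ratio $A$, therefore gives $A^{-1}\le\omega\le A$ and

$$|\Delta_n|\le\log A. \tag{3.14}$$

Moreover

$$\kappa s_n(\kappa)=\int_0^{g_n}\frac{d\xi}\rho,\qquad Ks_n(K)=\int_0^{g_n}\frac{\omega\,d\xi}\rho,\qquad\frac{d\log\omega}{d\xi}=\frac{1-\omega/A}{\kappa\rho}.$$

Consequently

$$D_n=\int_0^{g_n}(\omega-1)\left[1-\frac{2(A-\omega)}{(A-1)(\omega+1)}\right]\frac{d\xi}\rho=\frac{A+1}{A-1}\int_0^{g_n}\frac{(\omega-1)^2}{\omega+1}\,\frac{d\xi}\rho. \tag{3.15}$$

Thus $D_n$ is comparable, with constants depending on $A$, to $\kappa\int(\log\omega)^2\,d\log\rho$. This integral runs over an interval of length $s_n(\kappa)$.

Let $\kappa\ge1$. If $g_-\le g_j\le g_+$ for all $j$, then $\kappa s_n\le C$, and monotonicity of $\omega$ gives

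$$D_n\le C(\Delta_n^2+\Delta_{n+1}^2). \tag{3.16}$$

For a converse we need only (3.12). By (3.2),

$$(1-e^{-s_n})(e^{s_{n-1}}-1)=g_ng_{n-1}/\kappa^2,$$

so one of $s_{n-1},s_n$ is at least $c/\kappa$. In that step $|\log\omega|=|\Delta_n|$ at one endpoint, and $|d\log\omega/d\log\rho|\le1$. Integrating over a length $c/\kappa$ next to this endpoint, we find

$$\Delta_n^2\le C(D_{n-1}+D_n+\kappa^{-2}), \tag{3.17}$$

where $C$ depends only on $A$ and $\mu$.

## 4 Global solutions

### 4.1 Truncated data

Take $p=0$, $q=1$ and admissible data. We may assume $g_-\le2\le g_+$. Replace $g_n(0)$ by 2 for $n>N$, put $g_n\equiv2$ and $f_n\equiv1$ there, and solve (2.7) for $n\le N$. By (2.8), each $\log g_n$ is bounded on $[0,\infty)$.

For $n>N$ the Weyl function is the constant with $\sinh\theta_n=1/\kappa$, which solves (3.8). By (3.5), equation (3.8) then holds for all $n$. Downward induction in (3.2) gives the preliminary bound

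$$|\theta_n(t;\kappa)|\le C_N/\kappa\qquad(n\ge-N,\ t\ge0,\ \kappa\ge1). \tag{4.1}$$

In (3.11) take $\mu=g_-/2$ and $P_n=1+\sqrt{1-\mu^2}$ for $n>N$. Induction gives $P_n(0)\ge\mu$. So (3.12), and with it (3.17), holds for all $n$ and $t\ge0$.

From now on constants are independent of $N$. We first estimate the truncated data.

For the original data, $Z=|\Sigma_n(L)|\le g_+L$ changes by at most $2g_+$ when $n$ increases by one. Hence at least $Z/(4g_+)$ terms of (1.4), with $m=n$, are at least $Z^2/4$. It follows that $Z\le CL^{1-\delta/3}$.

After truncation, at most $L$ sums of length $L$ straddle the cut. Each of them differs by at most 2 from a shorter sum of the original data. With

$$\beta=1+2\delta/3\in(1,2),$$

the truncated data therefore satisfy

$$|\Sigma_n(L)|^2\le CL^{3-\beta},\qquad\sum_{j=n}^m|\Sigma_j(L)|^2\le C(m-n+L^2)L^{2-\beta}.$$

Inserting these bounds in (3.3), we obtain for $\kappa\ge1$

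$$\theta_n(0;\kappa)^2\le C\kappa^{1-\beta},\qquad\sum_{j=n}^m\theta_j(0;\kappa)^2\le C(m-n+\kappa^2)\kappa^{-\beta}. \tag{4.2}$$

### 4.2 Uniform bounds

Write $\widehat h=\int_0^\infty e^{-t}h(t)\,dt$, and set

$$x_n(\kappa)=\widehat{Y(\theta_n(\kappa))},\qquad X(\kappa)=\sup_{n\ge-N}x_n(\kappa).$$

Our aim is to prove $X(\kappa)\le C\kappa^{-\beta}$ for large $\kappa$. The constants below may depend on $A$, which is chosen at the end.

For $n<m$, the conservation law (3.13) gives

$$\sum_{j=n}^{m-1}\widehat D_j+\widehat J_n=\widehat J_m+\sum_{j=n}^{m-1}D_j(0),$$

where

$$\widehat J_n=2K^2x_n(K)-2\kappa^2x_n(\kappa)+b\kappa\big(\widehat\Psi_n-\Psi_n(0)\big).$$

We have $0\le\Psi_n\le\Delta_n^2/8\le\frac12[Y(\theta_n(\kappa))+Y(\theta_n(K))]$. For $\kappa\ge2$ this implies $\widehat J_m\le4K^2x_m(K)$. Estimating the initial terms by (3.16) and (4.2), we arrive at

$$\sum_{j=n}^{m-1}\widehat D_j+2K^2x_n(K)\le4K^2x_m(K)+2\kappa^2x_n(\kappa)+C(m-n+\kappa^2)\kappa^{-\beta}. \tag{4.3}$$

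We use (4.3) twice: to find a site at which $x_m(\kappa)$ is small, and to transfer this bound to the site $n$.

Let $\kappa\ge2A$, $n\ge-N$ and $L=\lceil B\kappa^2\rceil$, with $B\ge1$. Apply (4.3) between $n$ and $n+L+1$, and use (3.17). We find a site $m\in(n,n+L]$ with

$$\widehat{\Delta_m^2}\le\frac CB\,[X(A\kappa)+X(\kappa)]+C\kappa^{-\beta},$$

where $C$ does not depend on $B$. For $|\Delta|\le\log A$, the addition formula and (3.9) give

$$Y(\theta+\Delta)\le e^{|\Delta|}Y(\theta)+\sqrt{2Y(\theta)}\,|\sinh\Delta|+Y(\Delta)\le2AY(\theta)+C\Delta^2.$$

Choosing $B$ large in terms of $A$ and $\mu$, we conclude that

$$x_m(\kappa)\le3AX(A\kappa)+\tfrac14X(\kappa)+C\kappa^{-\beta}.$$

Next apply (4.3) between $n$ and $m$, with the pair $(\kappa/A,\kappa)$ in place of $(\kappa,K)$. Dropping the nonnegative terms $\widehat D_j$, we get

$$x_n(\kappa)\le2x_m(\kappa)+A^{-2}X(\kappa/A)+C\kappa^{-\beta}.$$

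Combining the last two inequalities and taking the supremum over $n$ yields

$$X(\kappa)\le12A\,X(A\kappa)+2A^{-2}X(\kappa/A)+C\kappa^{-\beta}\qquad(\kappa\ge2A). \tag{4.4}$$

The number $\mathcal M=\sup_{\kappa\ge2A}\kappa^\beta X(\kappa)$ is finite by (4.1), since $\beta<2$. For $\kappa\ge2A^2$ we have $\kappa^\beta X(\kappa/A)\le A^\beta\mathcal M$. For $2A\le\kappa<2A^2$, (3.14) gives $X(\kappa/A)\le A(X(\kappa)+1)$, so that $\kappa^\beta X(\kappa/A)\le A\mathcal M+C$. Hence (4.4) implies

$$\mathcal M\le\left(12A^{1-\beta}+2A^{\beta-2}\right)\mathcal M+C.$$

Because $1<\beta<2$, we can fix $A$ so that the bracket is at most $1/2$. Thus

$$\int_0^\infty e^{-t}\,Y(\theta_n(t;\kappa))\,dt\le C\kappa^{-\beta}\qquad(\kappa\ge2A,\ n\ge-N). \tag{4.5}$$

### 4.3 Removal of the truncation

Let $I\subset[0,T]$ be an interval of length $1/\kappa$, $\kappa\ge2A$. By (4.5) and (3.9), the mean of $|\sinh\theta_n|$ over $I$ is at most $C_T\kappa^{(1-\beta)/2}=C_T|I|^{\delta/3}$. By (3.8), for $t,t'\in I$,

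$$|\phi_n(t)-\phi_n(t')|\le2\kappa\int_I|\sinh\theta_n|+|\theta_n(t)|+|\theta_n(t')|.$$

So the mean oscillation of $\phi_n$ on $I$ is at most $C_T|I|^{\delta/3}$. Telescoping over dyadic intervals, as in Campanato's criterion [19], gives

$$|\phi_n(t)-\phi_n(t')|\le C_T|t-t'|^{\delta/3}\qquad(t,t'\in[0,T],\ n\ge-N).$$

By (2.5), the functions $\log g_n$ are then uniformly bounded and uniformly Hölder continuous on $[0,T]$. The Arzelà–Ascoli theorem and a diagonal argument give a limit as $N\to\infty$. It satisfies the integrated form of (2.1), so it is a regular solution. Section 2 extends the result to all $p$, all $q\ne0$ and negative times.

The bounds depend only on $p,q,g_\pm,C_0,\delta$ and $T$. If data with fixed constants converge pointwise, every subsequence of the solutions has a further subsequence converging to a regular solution with the limiting data. By (A) the whole sequence converges. This proves (B).

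The same argument applied to translates shows that two admissible data whose difference vanishes at $+\infty$, or at $-\infty$, give solutions with the same property. In particular the boundary condition $g_n\to2$ is preserved.

Periodic data can be decided completely: *positive data of period $P$ have a regular solution if and only if $\Sigma_0(2P)=0$, and it is then global.* If this sum vanishes, the data are admissible. Conversely, a regular solution is periodic by (A), and the alternating sum of (2.9) over $2P$ sites gives the constraint.

## 5 Blow-up at the critical decay

Let $p=0$, $q=1$, $t_0\le1/100$ and $\tau=t_0-t$. For $n\ge1$ consider the system, of Painlevé III type,

$$\eta_n'=\frac{2n\alpha_n}\tau-2\sinh\eta_n,\qquad\alpha_n'=2(\alpha_n\cosh\eta_n-\sinh\eta_n), \tag{5.1}$$

together with the recursion

$$\eta_n+\eta_{n+1}=2\operatorname{artanh}\alpha_n,\qquad n\alpha_n+(n+1)\alpha_{n+1}=2\tau\sinh\eta_{n+1}. \tag{5.2}$$

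In the variables $e^{\eta_n}$, (5.2) is the alternate discrete Painlevé II equation [20]. For related reductions of the Volterra lattice see [8].

As long as $|\alpha_n|<1$, the recursion maps solutions of (5.1) to solutions with index $n+1$. Indeed, the first relation in (5.2) turns the equation for $\alpha_n$ into either of

$$\alpha_n'=2(\sinh\eta_{n+1}-\alpha_n\cosh\eta_{n+1}),\qquad(\eta_n+\eta_{n+1})'=2(\sinh\eta_{n+1}-\sinh\eta_n). \tag{5.3}$$

The second of these gives $\tau\eta_{n+1}'=(n+1)\alpha_{n+1}-n\alpha_n$, which is the first equation (5.1) at $n+1$. Differentiating the second relation in (5.2) then gives the other one. It also follows from (5.3) that

$$g_n=e^{\eta_n}+e^{-\eta_{n+1}},\qquad f_n=\cosh\eta_n-\tfrac12\eta_n' \tag{5.4}$$

solve (2.6) for $n\ge1$.

We start from $\eta_1(0)=0$ and $\alpha_1(0)=a$, with $0<a\le1/100$. Put $\Lambda=\log(t_0/\tau)$, so that $dt=t_0e^{-\Lambda}d\Lambda$. As long as $a/2\le\alpha_1\le3a/2$, we have

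$$0\le\eta_1\le3a\Lambda,\qquad|\alpha_1'|\le a(3+6\Lambda)e^{\Lambda/2}.$$

Integration gives $|\alpha_1-a|\le30t_0a<a/2$. These bounds therefore persist on all of $[0,t_0)$. The first equation (5.1) now yields

$$\eta_1\ge a\Lambda-2t_0\longrightarrow+\infty\qquad(t\to t_0). \tag{5.5}$$

To control the other sites, introduce

$$H_n=n\alpha_n^2+2\tau\,[Y(\eta_n)-\alpha_n\sinh\eta_n].$$

By the first relation in (5.2), $\eta_n$ may be replaced here by $\eta_{n+1}$. The second relation then gives

$$H_{n+1}-H_n=\alpha_n\alpha_{n+1},\qquad(n+1)H_{n+1}-nH_n=2\tau Y(\eta_{n+1}). \tag{5.6}$$

If $|\alpha_n|\le1/4$, then (3.9) gives $|\alpha_n\sinh\eta|\le Y(\eta)/2+2\alpha_n^2$. Hence

$$H_n\ge\tfrac12n\alpha_n^2+\tau Y(\eta)\qquad\text{for }\eta=\eta_n\text{ and }\eta=\eta_{n+1}. \tag{5.7}$$

If in addition $H_n\le1$, then $\tau^2\sinh^2\eta\le2H_n$ for the same two values of $\eta$. By (5.2),

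$$|\alpha_{n+1}|\le2\sqrt{2H_n},\qquad\alpha_n\alpha_{n+1}\le\frac{\tau^2\sinh^2\eta_{n+1}}{n(n+1)}\le\frac{2H_n}{n(n+1)}.$$

At the first site,

$$H_1\le\tfrac94a^2+9a^2t_0\Lambda^2e^{-\Lambda/2}\le3a^2.$$

Induction with (5.6) shows that the recursion never breaks down and that

$$|\alpha_n|\le\tfrac14,\qquad H_n\le3e^2a^2\qquad(n\ge1,\ 0\le t<t_0). \tag{5.8}$$

In particular $\sup_n|\eta_n|$ is bounded on compact subintervals of $[0,t_0)$.

It remains to find the decay at $t=0$. Here $\tau=t_0$, and constants may depend on $t_0$ but not on $a$. Put

$$Q_n=nH_n+\tfrac14n\alpha_n\eta_{n+1}.$$

By (5.7), $|Q_n-nH_n|\le Cn^{1/2}H_n$. For $n\ge2$, (5.2) and (5.6) give

$$Q_n-Q_{n-1}=2\tau Y(\eta_n)+\tfrac12n\alpha_n\operatorname{artanh}\alpha_n-\tfrac12\tau\eta_n\sinh\eta_n.$$

Since $\eta\sinh\eta\ge2Y(\eta)$, the right side is at most

$$\tau Y(\eta_n)+\tfrac12n\alpha_n^2+n\alpha_n^4=\tfrac12H_n+\tau\alpha_n\sinh\eta_n+n\alpha_n^4\le\tfrac12H_n(1+Cn^{-1/2}).$$

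For large $n$ we thus have

$$\Big(1-\frac1{2n}-Cn^{-3/2}\Big)Q_n\le Q_{n-1}.$$

Together with (5.8), this gives $Q_n\le Ca^2n^{1/2}$ and $H_n\le Ca^2n^{-1/2}$. By (5.7) and (5.4),

$$|g_n(0)-2|\le Ca\,n^{-1/4}\qquad(n\ge1).$$

For $n\le0$ we put $g_n(0)=2$ and solve (2.7) with the function $f_1$ of (5.4). By (2.8), the resulting solution on $\mathbb Z$ is regular on $[0,t_0)$. By (5.5), $g_1(t)\to+\infty$.

Finally let $p$ be arbitrary. The functions $P_n=e^{\eta_n}$, $n\ge1$, satisfy (3.11) with $\mu=1$, and they continue to $P_n(0)=1$ for $n\le0$. So $v_n\le1$ for all $n$, by (3.12). By (2.2), the solution $V_{pt}g(t)$ differs from $g(t)$ at each site by a factor between $e^{-4|p|t_0}$ and $e^{4|p|t_0}$. It therefore blows up at the same time. Taking $a$ small proves (C).

## 6 Continuous limit

For positive data with $g-2\in\ell^2$, the energy $E(g)=\sum_nF(g_n)$ is conserved. For $p=0$, (2.8) and Fatou's lemma give $E(g(t))\le E(g(0))$, and reflection extends this to both time directions. Then $g(t)$ is again admissible, and (A) gives the reverse inequality. The flow $V_\sigma$ acts on $\ell^2$ and conserves $E$, because $\partial_\sigma F(g_n)$ is the forward difference of $1/g_n+1/g_{n-1}-2v_n$.

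Now let $p=2q$ and $T=h^3pt/8$. Let $u\in C([0,T_0];H^6(\mathbb R))$ be a real solution of

$$u_T=-u_{xxx}+6uu_x .$$

For a solution of (1.2) define

$$d(T)^2=h\sum_n\left|h^{-2}(g_n(t)-2)-u(nh,T)\right|^2.$$

We show that *if $h$ is small and $d(0)\le1$, then*

$$d(T)\le C\,(d(0)+h^2),\qquad0\le T\le T_0, \tag{6.1}$$

*with $C$ independent of $h$.*

The argument is the relative entropy method [21]. Conservation of $E$ keeps $g(t)$ uniformly close to 2. Put

$$\zeta_n=\tfrac12h^2u\big((n-\tfrac12)h,T\big),\qquad\bar g_n=2+\zeta_n+\zeta_{n+1},\qquad\varrho_n=\log(g_n/\bar g_n).$$

The quantity

$$\mathcal E=\sum_n\bar g_n(e^{\varrho_n}-1-\varrho_n)=E(g)-E(\bar g)-\sum_n\zeta_n(\varrho_n+\varrho_{n-1})$$

is comparable to $\|\varrho\|_{\ell^2}^2$. The last expression is differentiable, because the right side of (2.1) is bounded in $\ell^2$ and continuous componentwise. Summation by parts gives

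$$\mathcal E'=-\sum_n\bar g_n'\varrho_n+p\sum_n(\bar g_n-\bar g_{n-1})(v_n-\tfrac14)+q\sum_n(\zeta_{n+1}-\zeta_n)(g_n-2).$$

At $g=\bar g$ the last two sums telescope to zero. Expanding them in $\varrho$ and using $|\zeta_{n+1}-\zeta_n|\le Ch^3$, we get

$$\mathcal E'=-\sum_n\varrho_n\mathcal R_n+O(h^3\mathcal E),$$

where

$$\mathcal R_n=\bar g_n'-p\left(\frac1{\bar g_{n+1}}-\frac1{\bar g_{n-1}}\right)-q(\zeta_{n+1}-\zeta_n)\bar g_n .$$

Taylor's formula at $x=nh$ gives, up to remainders of size $O(h^{13/2})$ in $\ell^2$,

$$\bar g_n'\simeq\tfrac14qh^5u_T,$$

$$\frac1{\bar g_{n+1}}-\frac1{\bar g_{n-1}}\simeq-\tfrac12h^3u_x+h^5\left(\tfrac12uu_x-\tfrac7{48}u_{xxx}\right),$$

$$(\zeta_{n+1}-\zeta_n)\bar g_n\simeq h^3u_x+h^5\left(\tfrac12uu_x+\tfrac1{24}u_{xxx}\right).$$

The remainders involve at most five derivatives of $u$. They are bounded by means of the inequality $h\sum_n|f(nh)|^2\le C\|f\|_{H^1}^2$.

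For $p=2q$ the displayed terms in $\mathcal R_n$ add up to $\frac14qh^5(u_T+u_{xxx}-6uu_x)=0$. Hence

$$|\mathcal E'|\le Ch^{13/2}\mathcal E^{1/2}+Ch^3\mathcal E.$$

Over times $|t|\le Ch^{-3}$, Gronwall's inequality gives $\mathcal E^{1/2}\le C(\mathcal E(0)^{1/2}+h^{7/2})$. Since $\|\bar g-2-h^2u\|_{\ell^2}\le Ch^{7/2}$, this proves (6.1).
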